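\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[OT2,T1]{fontenc}
\usepackage{fullpage}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\Sha}{\mathalpha}{cyrletters}{"58}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}
\newtheorem*{guidquest*}{Guiding Question}
\newcommand{\mc}{\mathcal}
\newcommand{\mbb}{\mathbb}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\renewcommand{\theenumi}{\alph{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\title{A short proof of the local-global theorem\\ for torsors over arithmetic curves}
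\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harbater, Hartmann and Krashen determined the obstruction to the local-global principle for torsors under a linear algebraic group with rational components, over the function field of a curve over a complete discretely valued field. We give a short proof of their theorem, in full generality, that assumes no patching theorem. The main step is a statement about affine space in which no group appears: an \'etale map defined over the overlaps of the patches takes some point over one family of patches to a point over the other. Every factorization that is needed follows by applying this to translations.
\end{abstract}

\section{Introduction}

Many questions about quadratic forms and algebras over a field $F$ ask whether a torsor under a linear algebraic group $G$ has a rational point. A local-global principle answers such a question in terms of a family of larger and simpler fields. The torsors for which the principle fails, together with the trivial one, form a subset of $H^1(F,G)$ that is analogous to the Tate-Shafarevich group of an elliptic curve.

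Let $F$ be the function field of a normal projective curve $\wh X$ over a complete discrete valuation ring $T$, with closed fiber $X$. A natural family of overfields consists of the fraction fields $F_P$ of the complete local rings of $\wh X$ at all points $P$ of $X$. The corresponding obstruction is
\[\Sha_X(F,G)=\ker\Bigl(H^1(F,G)\to\prod_{P\in X}H^1(F_P,G)\Bigr).\]
Call $G$ {\em rational} if each of its connected components is an $F$-rational variety. For such groups, Harbater, Hartmann and Krashen computed $\Sha_X(F,G)$ from the reduction graph $\Gamma$ of $\wh X$ \cite[Corollary~6.5]{HHK15}.

Their proof draws on three factorization theorems. The first, for matrices, underlies the patching of vector spaces in \cite{HH10}. The second, in \cite{HHK09}, treats connected rational groups. The third is a twisted version that is needed for disconnected groups \cite[Section~4]{HHK15}. These results reach a singular model through a finite morphism to $\mbb P^1_T$, combined with Weil restriction in the last two cases. The argument then continues with a Mayer-Vietoris sequence, a classification of split covers, and Artin approximation.

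Krashen extended the connected case to retract rational groups \cite{Kra}. The simplification closest to ours is due to Gille and Parimala \cite[Section~3.1]{GP}, who derive the analytic step of the second and third factorization theorems from the implicit function theorem for Banach spaces. They still pass through $\mbb P^1_T$ and rely on \cite{HH10}. Later studies of $\Sha_X(F,G)$, such as \cite{CHHKPS} and \cite{Har}, take the results of \cite{HHK15} as input. The geometric method of \cite{BS} concerns connected reductive groups on smooth models, where the graph plays no role. This suggests the following

\begin{guidquest*}
Can $\Sha_X(F,G)$ be computed directly on the given model, by one argument that treats $\GL_n$, connected groups and disconnected groups alike?
\end{guidquest*}

We show that it can, and so obtain a new proof of \cite[Corollary~6.5]{HHK15}:

\begin{thm*}[Theorem~\ref{main}]
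Let $\wh X$ be any normal model of $F$, and let $G$ be a rational linear algebraic group over $F$. There is a natural bijection of pointed sets
\[\Sha_X(F,G)\longrightarrow \Hom(\pi_1(\Gamma),G/G^0)/\!\sim,\]
where $\sim$ is conjugation by $G/G^0$. Hence $\Sha_X(F,G)$ is finite, and it is trivial exactly when $G$ is connected or $\Gamma$ is a tree. It also equals the obstruction $\Sha_{\mc P}(F,G)$ attached to any admissible finite system of patches.
\end{thm*}

Nothing is assumed about the characteristic or the residue field, and $X$ need not be reduced. The comparison of $\Sha_X(F,G)$ with the obstruction defined by discrete valuations \cite[Section~8]{HHK15} is a separate matter, which we do not revisit.

\bigskip

\noindent\textbf{Methods and structure of the manuscript.}
We use the patches introduced in \cite{HH10}, collected into three products of fields $F_1,F_2\subset F_0$. Section~\ref{patches} proves the three facts about them that we need: $F_1$ is dense in $F_0$, there is an additive decomposition modulo a uniformizer of $T$, and $F_1\cap F_2=F$. The last two come from an exact sequence of principal parts on $\wh X$ itself. Neither a map to $\mbb P^1_T$ nor Weierstrass preparation is required.

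The main point is in Section~\ref{rational}. Earlier proofs study a multiplication map in two variables near the identity of the group. We show instead that {\em every} birational self-map of affine space over $F_0$ takes some $F_2$-point to an $F_1$-point. The reason is that affine changes of coordinates make the map congruent to the identity. Applied to $a\mapsto g'^{-1}ag$ on $G^0$, this gives all three factorization theorems at once. The successive approximation that ends the proof is the classical one of Cartan's lemma, as in \cite{HH10} and \cite[Theorem~2.5]{HHK09}, and the use of density also comes from those papers. The formulation without groups is, to our knowledge, new.

In Section~\ref{graph} we label the edges of $\Gamma$ by the components of $G$ that contain the transition elements of a torsor, and check directly that this classifies the torsors that are trivial on the patches. Section~\ref{points} passes from patches to points by the proof of Hensel's lemma, which suffices because torsors are smooth.

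\bigskip

\noindent\textbf{Terminology and background.}
Throughout, $T$ has uniformizer $t$, fraction field $K$ and residue field $k$. A {\em normal model} of $F$ is an integral normal scheme $\wh X$, flat and projective of relative dimension one over $T$, with function field $F$. We write $X_n$ for the subscheme $t^n=0$. The closed fiber $X=X_1$ is connected and of pure dimension one. Linear algebraic groups are smooth, and torsors are right torsors. Apart from basic commutative algebra and scheme theory, we use the following standard results.

\begin{itemize}
\item[(S1)] A $t$-adically separated $T$-module $M$ with $\dim_k M/tM<\infty$ is finitely generated \cite[Theorem~8.4]{Mat}.
\item[(S2)] A line bundle $L$ on $\wh X$ of positive degree on each irreducible component of $X$ is ample \cite[III, 4.7.1]{EGA}. So $H^1(X,L^{\otimes m}|_X)=0$ for large $m$, and the non-vanishing locus of a section of $L$ is affine.
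\item[(S3)] For any line bundle $L$ on $\wh X$, we have $H^0(\wh X,L)=\varprojlim H^0(X_n,L|_{X_n})$ \cite[III, 4.1.5]{EGA}.
\item[(S4)] For a linear algebraic group $G\subseteq\GL_n$ over $F$, the quotient $\GL_n/G$ exists as an $F$-variety, and the fibers of $\GL_n\to\GL_n/G$ over $F$-points are $G$-torsors \cite[Theorem~6.8]{Bor}.
\end{itemize}

\section{Patches on Arithmetic Curves}\label{patches}

This section contains all the geometry of the model that enters the proof. What is used later is stated in Propositions~\ref{additive} and~\ref{intersection}. The fields are those of \cite{HH10} and \cite{HHK15}.

\begin{notation}\label{notn_fields}
For a point $P\in X$, closed or not, $R_P$ is the local ring of $\wh X$ at $P$, and $\wh R_P$ is its completion. For an irreducible affine open subset $U\subset X$, put $R_U=\bigcap_{P\in U}R_P$, with $t$-adic completion $\wh R_U$. A {\em branch} at a closed point $P$ is a prime $\wp\subset\wh R_P$ that is minimal over $t$. It lies on a unique irreducible component of $X$. We write $\wh R_\wp$ for the completion of the discrete valuation ring $(\wh R_P)_\wp$.

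These complete rings are domains, with fraction fields $F_P$, $F_U$, $F_\wp$. There are natural $F$-embeddings $F_U\subset F_P$ for $P\in U$, and $F_U\subset F_{U'}$ for $U'\subset U$, and $F_P,F_U\subset F_\wp$ for a branch $\wp$ at $P$ on the closure of $U$ (see Remark~\ref{domains}).
\end{notation}

\begin{notation}\label{notn_patches}
A non-empty finite set $\mc P$ of closed points of $X$ is {\em admissible} if it contains every point having more than one branch. Such sets exist, since those points are singular on $X^{\rm red}$. Fix one. As $X$ is connected, $\mc P$ meets every irreducible component. So the set $\mc U$ of connected components of $X\smallsetminus\mc P$ consists of irreducible affine curves. Let $\mc B$ consist of the branches at points of $\mc P$. We call $(P,U,\wp)$ an {\em incident triple} if $\wp$ is a branch at $P\in\mc P$ on the closure of $U\in\mc U$. Each $\wp\in\mc B$ belongs to exactly one such triple, and each $P$ and each $U$ to at least one. Put
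\[\wh R_1=\prod_{P\in\mc P}\wh R_P,\qquad \wh R_2=\prod_{U\in\mc U}\wh R_U,\qquad \wh R_0=\prod_{\wp\in\mc B}\wh R_\wp,\]
and let $F_1,F_2,F_0$ be the corresponding products of fields. Thus $F\subset F_1,F_2\subset F_0$. We give $F_0=\wh R_0[1/t]$ the topology defined by the subgroups $t^n\wh R_0$.

For each $P\in\mc P$ choose $s_P$ so that $t,s_P$ is a system of parameters of $R_P$, and put $s=(s_P)\in\wh R_1$. Since $R_P$ is normal of dimension two, $s_P$ is not a zero divisor modulo $t^n$.
\end{notation}

We begin by describing these rings modulo $t^n$. The divisor in part~(a) also appears in the proof of \cite[Proposition~3.3]{HHK15}.

\begin{lemma}\label{mod_t}
\begin{enumerate}
\item There is an ample effective Cartier divisor $D$ on $\wh X$ that meets $X$ exactly in $\mc P$, with local equation $s_P$ at each $P\in\mc P$. Thus $\wh X\smallsetminus D=\Spec A$ for a ring $A$ with fraction field $F$.
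\item For all $n$, the natural map $A/t^nA\to\wh R_2/t^n\wh R_2$ is an isomorphism.
\item For all $n$, we have $(\wh R_1/t^n\wh R_1)[1/s]=\wh R_0/t^n\wh R_0$. In particular, $s$ is a unit in $\wh R_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By (S1), $R_P/s_PR_P$ is finite over $T$. So the monomorphism $\Spec(R_P/s_PR_P)\to\wh X$ is finite, and hence is a closed immersion. Its image meets $X$ only in $P$. Its ideal is generated by $s_P$ at $P$ and by $1$ at every other closed point, so it is a Cartier divisor. Let $D$ be the sum of these divisors, and apply (S2).

(b) The composition
\[A/t^nA\to\prod_{U\in\mc U} R_U/t^nR_U\to\prod_{U\in\mc U}\mc O_{X_n}(U)\]
is an isomorphism, because $\Spec(A/t^nA)=X_n\smallsetminus\mc P$. The second map is injective: if $f\in R_U$ restricts to zero, then $f/t^n$ is regular at every point of $U$. So the first map is an isomorphism.

(c) The local ring $\wh R_P/t^n\wh R_P$ has dimension one, and $s_P$ is a parameter. Inverting $s_P$ gives an artinian ring whose primes are the branches at $P$. This ring is the product of its localizations $\wh R_\wp/t^n\wh R_\wp$.
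\end{proof}

\begin{lemma}\label{finite}
If $\xi\in\mc P\cup\mc U$ and $b\in\wh R_\xi$ is non-zero, then $(\wh R_\xi/b\wh R_\xi)[1/t]$ has finite dimension over $K$.
\end{lemma}

\begin{proof}
The domain $\wh R_\xi$ is noetherian and contains $t$ in its Jacobson radical. Its quotient by $t$ has dimension one, and the residue fields at its maximal ideals are finite over $k$. (For $\xi\in\mc U$ this uses Lemma~\ref{mod_t}(b).) Hence $\dim\wh R_\xi\le2$, and the image $S$ of $\wh R_\xi$ in $(\wh R_\xi/b\wh R_\xi)[1/t]$ has dimension at most one. Since $t$ is not a zero divisor in $S$, the ring $S/tS$ is artinian, and so is finite over $k$. By Krull's intersection theorem and (S1), $S$ is finite over $T$. Now invert $t$.
\end{proof}

\begin{remark}\label{domains}
For completeness, we justify the assertions built into Notation~\ref{notn_fields}. The proof of Lemma~\ref{mod_t} does not use them. By part~(b) of that lemma, $\wh R_U$ is, like $\wh R_P$, a direct factor of a completion of an excellent normal ring. These rings are therefore normal \cite[IV, 7.8.3]{EGA}. Their spectra are connected, so they are domains. The maps out of $\wh R_U$ are obtained by completing inclusions of $R_U$. They are injective on $A$, which has infinite rank over $T$, so by Lemma~\ref{finite} they kill no non-zero $b$.
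\end{remark}

\begin{prop}\label{additive}
\begin{enumerate}
\item $F_1$ is dense in $F_0$.
\item For some $m\ge0$, we have $\wh R_0=s^{-m}\wh R_1+\wh R_2+t\wh R_0$.
\item $\wh R_1[1/s]\cap\wh R_2=A$.
\end{enumerate}
\end{prop}

\begin{proof}
Part~(a) follows from Lemma~\ref{mod_t}(c).

For the other parts, let $m\ge0$, write $L_n=\mc O(mD)|_{X_n}$, and let $j$ be the inclusion of $X_n\smallsetminus\mc P$ into $X_n$. The natural map $L_n\to j_*\mc O_{X_n\smallsetminus\mc P}$ is an isomorphism away from $\mc P$. At $P\in\mc P$ it is the inclusion $s_P^{-m}S\subset S[1/s_P]$, where $S=R_P/t^nR_P$. The quotient $S[1/s_P]/s_P^{-m}S$ is a union of $S$-modules of finite length, so it does not change when $S$ is replaced by its completion. Taking cohomology and using Lemma~\ref{mod_t}, we obtain an exact sequence
\[0\to H^0(X_n,L_n)\to\wh R_2/t^n\wh R_2\to\wh R_0/(s^{-m}\wh R_1+t^n\wh R_0)\to H^1(X_n,L_n).\]
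The middle map is induced by $\wh R_2\subset\wh R_0$, since this is so on the image of $A$.

For $n=1$ and $m$ large, the last term vanishes by (S2). This proves~(b).

If $f\in s^{-m}\wh R_1\cap\wh R_2$, then the classes of $f$ in $\wh R_2/t^n\wh R_2$ form a compatible system of sections of the $L_n$. By (S3), $f\in H^0(\wh X,\mc O(mD))\subset A$. Conversely, $A$ is contained in each $R_P[1/s_P]$ and each $R_U$. This proves~(c).
\end{proof}

The next result is the intersection property of \cite[Proposition~6.3]{HH10}. In the language of \cite{HM}, it says that formal rational functions along $X$ are rational. We prove it by clearing denominators.

\begin{prop}\label{intersection}
We have $F_1\cap F_2=F$ in $F_0$.
\end{prop}

\begin{proof}
Let $f\in F_1\cap F_2$. For $i=1,2$ choose $b_i\in\wh R_i$, with no zero entry, such that $b_if\in\wh R_i$. By Lemma~\ref{finite}, the target of the $T$-linear map
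\[A\to(\wh R_1/b_1\wh R_1)[1/st]\times(\wh R_2/b_2\wh R_2)[1/t]\]
has finite dimension over $K$. Since $A$ has infinite rank over $T$, the kernel contains an element $a\ne0$. After multiplying $a$ by a power of $t$, we have $a\in b_1\wh R_1[1/s]$ and $a\in b_2\wh R_2$. Then $af\in\wh R_1[1/s]\cap\wh R_2=A$, and so $f\in F$.
\end{proof}

\section{Factorization in Rational Groups}\label{rational}

We keep Notation~\ref{notn_patches}. We first prove the statement about affine space announced in the introduction, and then apply it to groups.

\begin{thm}\label{affine}
For each $\wp\in\mc B$, let $V_\wp\subseteq\mbb A^d_{F_\wp}$ be a non-empty Zariski open set, and let $\theta_\wp:V_\wp\to\mbb A^d_{F_\wp}$ be an \'etale $F_\wp$-morphism. Then $\theta=(\theta_\wp)$ takes some point of $F_2^d$ to a point of $F_1^d$. That is, there are $x_P\in F_P^d$ and $y_U\in F_U^d$ such that $y_U\in V_\wp(F_\wp)$ and $\theta_\wp(y_U)=x_P$ for every incident triple $(P,U,\wp)$.
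\end{thm}

\begin{proof}
\textit{Step 1: Changing coordinates.}
The finitely many fields $F_\wp$ embed over $F$ in a common field, and $F$ is infinite. So some point of $F^d$ lies in every $V_\wp$. After a translation of the source we may assume that this point is the origin. Shrinking the $V_\wp$, we may assume that they are defined by $h\ne0$, where $h\in F_0[y]=F_0[y_1,\dots,y_d]$ and $h(0)=1$. Replacing $h$ by a power, we can write
\[\theta(y)=b+B\Bigl(y+\frac{p(y)}{h(y)}\Bigr).\]
Here $b=\theta(0)\in F_0^d$, the matrix $B\in\GL_d(F_0)$ is the Jacobian at the origin, and $p\in F_0[y]^d$ has no terms of degree less than two. Fix $N$ so large that
\[h_N(y):=h(t^Ny)\in1+t\wh R_0[y],\qquad p_N(y):=t^{-N}p(t^Ny)\in t\wh R_0[y]^d.\]
Then $h_N$ takes unit values on $\wh R_0^d$, so $\theta$ is defined on $t^N\wh R_0^d$.

By Proposition~\ref{additive}(a), we can choose first $C\in\Mat_d(F_1)$ and then $c\in F_1^d$ such that
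\[CB\in I+t\Mat_d(\wh R_0),\qquad C(b-c)\in t^{N+1}\wh R_0^d.\]
No entry of $\det C\in\prod F_P$ is zero, so $C\in\GL_d(F_1)$. Put
\[\psi(y):=t^{-N}C\bigl(\theta(t^Ny)-c\bigr)=t^{-N}C(b-c)+CB\Bigl(y+\frac{p_N(y)}{h_N(y)}\Bigr).\]
By these choices, $\psi(y)=y+t\varepsilon(y)$ with $\varepsilon\in\wh R_0[y,1/h_N]^d$. The function $\varepsilon:\wh R_0^d\to\wh R_0^d$ preserves congruences modulo each power of $t$. Hence for all $y,v\in\wh R_0^d$ and $j\ge0$,
\[\psi(y+t^jv)\equiv\psi(y)+t^jv\pmod{t^{j+1}\wh R_0^d}.\tag{$*$}\]

\textit{Step 2: Successive approximation.}
Let $M=s^{-m}\wh R_1\subset F_1\cap\wh R_0$, with $m$ as in Proposition~\ref{additive}(b). We construct $x^{(j)}\in M^d$ and $y^{(j)}\in\wh R_2^d$ with $\psi(y^{(j)})\equiv x^{(j)}$ modulo $t^j\wh R_0^d$, beginning with $x^{(0)}=y^{(0)}=0$. Suppose that $\psi(y^{(j)})-x^{(j)}=t^jw$ with $w\in\wh R_0^d$. Write $w\equiv u-v$ modulo $t\wh R_0^d$, with $u\in M^d$ and $v\in\wh R_2^d$, and put
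\[x^{(j+1)}=x^{(j)}+t^ju,\qquad y^{(j+1)}=y^{(j)}+t^jv.\]
By $(*)$, the required congruence holds for $j+1$.

Both $M$ and $\wh R_2$ are $t$-adically complete. So the sequences have limits $x\in M^d$ and $y\in\wh R_2^d$, and $\psi(y)=x$. Thus $\theta$ takes $t^Ny\in F_2^d$ to $c+t^NC^{-1}x\in F_1^d$.
\end{proof}

\begin{cor}\label{factor}
Let $G$ be a linear algebraic group over $F$ whose identity component $G^0$ is $F$-rational. If $g,g'\in G(F_0)$ and $g'^{-1}g\in G^0(F_0)$, then
\[a_2\,g=g'a_1\quad\text{for some } a_1\in G^0(F_1),\ a_2\in G^0(F_2).\]
\end{cor}

\begin{proof}
Identify a dense open subset $W\subseteq G^0$ with an open subset of $\mbb A^d_F$. Since $G^0$ is normal in $G$, the formula $\theta_\wp(a)=g_\wp'^{-1}ag_\wp$ defines an automorphism of the irreducible variety $G^0_{F_\wp}$. It restricts to an open immersion of the non-empty open set $V_\wp=W_{F_\wp}\cap\theta_\wp^{-1}(W_{F_\wp})$ into $W_{F_\wp}\subseteq\mbb A^d_{F_\wp}$. Theorem~\ref{affine} gives $a_i\in F_i^d$ with $\theta(a_2)=a_1$. These points lie in $W$, since they do so over $F_0$. So $a_i\in G^0(F_i)$ and $g'^{-1}a_2g=a_1$.
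\end{proof}

\section{Torsors and the Reduction Graph}\label{graph}

In this section we compute, for rational $G$, the obstruction
\[\Sha_{\mc P}(F,G)=\ker\Bigl(H^1(F,G)\to\prod_{\xi\in\mc P\cup\mc U}H^1(F_\xi,G)\Bigr).\]
Its elements are the classes of torsors that have both an $F_1$-point and an $F_2$-point.

The {\em reduction graph} $\Gamma=\Gamma_{\mc P}$ has vertex set $\mc P\cup\mc U$, and one edge $\wp$, directed from $U$ to $P$, for each incident triple $(P,U,\wp)$. It is connected because $X$ is. If $\mc P$ is enlarged, each $U$ shrinks but stays irreducible, and each new point has just one branch. So the graph only acquires leaves. In particular, its fundamental group does not depend on $\mc P$.

Let $H$ be a finite group. Call an element $(\gamma_\wp)\in H^{\mc B}$ a {\em labeling}, and declare it equivalent to $(\alpha_U^{-1}\gamma_\wp\alpha_P)$ for every $(\alpha_\xi)\in H^{\mc P\cup\mc U}$. Let $H^1(\Gamma,H)$ be the pointed set of equivalence classes. Multiplying the labels along a loop, with inverses for the edges that are traversed backward, defines a map
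\begin{equation}\label{monodromy}
H^1(\Gamma,H)\longrightarrow\Hom(\pi_1(\Gamma),H)/\!\sim.
\end{equation}
It is well known that this map is bijective. Indeed, fix a spanning tree. Every labeling is equivalent to one that is trivial on the tree, and two of these are equivalent exactly when they are conjugate by a single element of $H$. The edges outside the tree give a free basis of $\pi_1(\Gamma)$, and the assertion follows.

Now let $G$ be rational. As $F$ is infinite, every component of $G$ has an $F$-point. So $\bar G:=G/G^0$ is a finite constant group, and $G(F)\to\bar G$ is surjective. Given a torsor $Z$ with class in $\Sha_{\mc P}(F,G)$, choose $z_1\in Z(F_1)$ and $z_2\in Z(F_2)$. Then
\[z_1=z_2\,g\]
for a unique {\em transition element} $g\in G(F_0)$, whose image $\bar g\in\bar G^{\mc B}$ is a labeling. Replacing $z_i$ by $z_ia_i$, with $a_i\in G(F_i)$, replaces $g$ by $a_2^{-1}ga_1$. So the class $\mu(Z)\in H^1(\Gamma,\bar G)$ of $\bar g$ depends only on the isomorphism class of $Z$. It is trivial for the trivial torsor, and it is functorial in $G$.

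Transition elements also underlie the double coset description in \cite[Corollary~3.6]{HHK15}, and the use of $\GL_n/G$ below is taken from the proof of \cite[Theorem~2.3]{HHK15}.

\begin{thm}\label{sha_P}
If $G$ is rational, then $\mu:\Sha_{\mc P}(F,G)\to H^1(\Gamma,\bar G)$ is a bijection.
\end{thm}

\begin{proof}
\textit{Injectivity.} Suppose that $\mu(Z)=\mu(Z')$. Choose points $z_i$ and $z_i'$, with transition elements $g$ and $g'$. Since each $G(F_\xi)\to\bar G$ is surjective, we can modify the $z_i'$ so that $\bar g=\bar g'$. Corollary~\ref{factor} then gives $a_i\in G^0(F_i)$ with $g=a_2^{-1}g'a_1$. After replacing $z_i'$ by $z_i'a_i$, we have $g=g'$.

For $i=1,2$, let $\phi_i:Z_{F_i}\to Z'_{F_i}$ be the isomorphism of torsors that takes $z_i$ to $z_i'$. The two agree over $F_0$, because $\phi_2(z_1)=\phi_2(z_2g)=z_2'g=z_1'$. So their common pullback map carries the coordinate ring $F[Z']$ into
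\[(F[Z]\otimes_FF_1)\cap(F[Z]\otimes_FF_2)=F[Z].\]
This equality follows from Proposition~\ref{intersection} on choosing an $F$-basis of $F[Z]$. Since $Z$ and $Z'$ are affine, $\phi_1$ comes from an $F$-morphism $Z\to Z'$. That morphism is an isomorphism of torsors, because it becomes one over $F_1$.

\smallskip

\textit{Surjectivity.} Lift a given labeling to $g\in G(F_0)$, and embed $G$ in some $\GL_n$. Corollary~\ref{factor}, applied to the connected rational group $\GL_n$ with $g'=1$, gives $z_i\in\GL_n(F_i)$ such that $z_1=z_2g$. Thus the images of $z_1$ and $z_2$ in $Y=\GL_n/G$ agree over $F_0$.

These images form a family of morphisms $\Spec F_\xi\to Y$, one for each vertex $\xi$ of $\Gamma$. Adjacent vertices give the same point of the scheme $Y$. As $\Gamma$ is connected, the whole family factors through one affine open subset $\Spec S\subseteq Y$. The resulting homomorphisms $S\to F_1$ and $S\to F_2$ agree in $F_0$, so they take values in $F$ by Proposition~\ref{intersection}. We have found an $F$-point of $Y$. By (S4), the fiber $Z\subseteq\GL_n$ over it is a $G$-torsor. It contains the points $z_1$ and $z_2$, with transition element $g$. So $\mu(Z)$ is the class of the given labeling.
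\end{proof}

\section{Local-Global Principles with Respect to Points}\label{points}

It remains to compare $\Sha_{\mc P}(F,G)$ with $\Sha_X(F,G)$. The following lemma is the smooth case of \cite[Proposition~5.8]{HHK15}, which is proved there by Artin approximation. In the smooth case the usual proof of Hensel's lemma is enough; compare \cite[Lemma~3.2.1]{HHK14}, where the union of the rings $\wh R_U$ is shown to be henselian.

\begin{lemma}\label{spread}
Let $\eta$ be the generic point of an irreducible component of $X$, and let $Z$ be a smooth $F$-scheme with an $F_\eta$-point. Then $Z(F_U)\ne\varnothing$ for every sufficiently small open neighborhood $U$ of $\eta$ in $X$.
\end{lemma}

\begin{proof}
Let $a\in Z(F_\eta)$. By smoothness, after shrinking $Z$ around $a$ we may assume that it is the zero locus of polynomials $f=(f_1,\dots,f_e)$ in $\mbb A^e_F\times\mbb A^d_F$, and that the Jacobian matrix $B$ of $f$ at $a$, taken with respect to the first $e$ variables $y$, is invertible. For $N$ large, Taylor expansion gives
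\[t^{-N}B^{-1}f\bigl(a+t^N(y,0)\bigr)\in y+t\wh R_\eta[y]^e.\]
For fixed $N$ this is an open condition on the pair $(a,B^{-1})$, and $F$ is dense in $F_\eta$. So there are $c\in F^{e+d}$ and $C\in\GL_e(F)$ such that
\[t^{-N}Cf\bigl(c+t^N(y,0)\bigr)=y+t\varepsilon(y),\]
where $\varepsilon$ is a tuple of polynomials with coefficients in $F\cap\wh R_\eta=R_\eta$. These finitely many coefficients lie in $R_U$ once $U$ is small enough. Then $y\mapsto-t\varepsilon(y)$ is a $t$-adic contraction of $\wh R_U^e$, so it has a fixed point $y$. The point $c+t^N(y,0)$ lies in $Z(F_U)$.
\end{proof}

\begin{thm}\label{main}
Let $\wh X$ be a normal model of $F$, let $\mc P$ be an admissible set with reduction graph $\Gamma$, and let $G$ be a rational linear algebraic group over $F$. Then
\[\Sha_X(F,G)=\Sha_{\mc P}(F,G)\;\cong\;\Hom(\pi_1(\Gamma),G/G^0)/\!\sim\]
as pointed sets, by a bijection that is functorial in $G$ and independent of $\mc P$. This set is finite. It is trivial if and only if $G$ is connected or $\Gamma$ is a tree.
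\end{thm}

\begin{proof}
For any finite set of closed points $\mc P'\supseteq\mc P$, the embeddings in Notation~\ref{notn_fields} give
\[\Sha_{\mc P}(F,G)\subseteq\Sha_{\mc P'}(F,G)\subseteq\Sha_X(F,G).\]
Let $Z$ represent a class in the first set, with chosen points $z_\xi\in Z(F_\xi)$ for $\xi\in\mc P\cup\mc U$. To compute its labeling for $\mc P'$, we can keep the $z_P$ and use $z_U$ both on $U\smallsetminus\mc P'$ and at the points of $U\cap\mc P'$. The old edges keep their labels, and the new edges have label $1$. So the first inclusion commutes with the bijections onto $\Hom(\pi_1(\Gamma),\bar G)/\!\sim$ given by Theorem~\ref{sha_P} and~\eqref{monodromy}. It is therefore an equality. Since any two admissible sets lie in a third, the bijection is also independent of $\mc P$.

Now let $Z$ represent a class in $\Sha_X(F,G)$. It is smooth because $G$ is. Apply Lemma~\ref{spread} at each of the finitely many generic points of $X$. For $\mc P'$ large enough, $Z$ then has a point over $F_{U'}$ for every component $U'$ of $X\smallsetminus\mc P'$. By assumption it has a point over $F_P$ for every $P\in\mc P'$. So its class lies in $\Sha_{\mc P'}(F,G)=\Sha_{\mc P}(F,G)$. This proves the first assertion, the functoriality being that of $\mu$.

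Finally, $\pi_1(\Gamma)$ is free of some finite rank $r$. So $\Hom(\pi_1(\Gamma),\bar G)/\!\sim$ is the quotient of the finite set $\bar G^r$ by simultaneous conjugation. The identity of $\bar G^r$ is conjugate only to itself. Hence the quotient is a single point exactly when $\bar G=1$ or $r=0$, that is, when $G$ is connected or $\Gamma$ is a tree.
\end{proof}

\end{document}
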